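\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Af}{\mathbf{A}_f}
\newcommand{\h}{\mathcal{H}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\HM}{H_{\mathcal{M}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Integral modular regulators]{An integral form of Beilinson's theorem\\ for elliptic curves}
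\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to a factor depending only on $n$, the value $L'(E,2-n)$ is the regulator of a motivic class with integer coefficients and generates the regulators of the Beilinson elements of all levels, and we deduce an archimedean form of one divisibility in the Bloch--Kato conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and let $n \geq 2$ be an integer. Let $\omega$ be a N\'eron differential of $E$, let $\Lambda \subset \CC$ be its lattice of periods, and let $\Omega$ be a generator of $\Lambda \cap i^n \R$. Beilinson's regulator $r$ takes values in $H^1(E(\CC),\R(n-1))$, and gives a homomorphism
\begin{equation}\label{def rho}
\rho : \HM^2(E,\Z(n)) \to \R, \qquad \rho(\xi) = \frac{1}{(2i\pi)^{n-1}\Omega} \int_{E(\CC)} r(\xi) \wedge \omega .
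\end{equation}
Denote its image by $\mathcal{R}_n(E)$. For $n=2$ the source is the tame kernel in $K_2(\Q(E))$, and $\rho$ is the regulator that occurs in the study of Mahler measures.

Beilinson \cite{beilinson} proved that $\mathcal{R}_n(E)$ contains a non-zero rational multiple of $L'(E,2-n)$. His classes are cup products of two Eisenstein symbols, pushed forward from a modular curve. The Rankin--Selberg method expresses their regulators with an auxiliary twisted $L$-value and some Euler factors, so the rational multiple depends on $E$ and on several choices. Explicit formulas for such regulators were later given by Kato \cite[Thm 2.6]{kato} and, using the method of Rogers and Zudilin \cite{RZ}, by Brunault \cite{brunault:siegel,brunault:RZ}.

Much more is expected of this rational number. Boyd \cite{boyd} found numerically that the quotient of $L'(E,0)$ by the Mahler measure of $x+1/x+y+1/y+j$, where $j \in \Z$ and $E$ is the curve defined by this polynomial, is nearly always an \emph{integer}; see \cite{ABLR,rogers} for recent data. According to Bloch and Kato \cite{BK}, this integer should essentially be the order of a Tate--Shafarevich group.

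In this article we prove a version of Beilinson's theorem with integer coefficients, uniformly in $E$. We call \emph{modular class} any push-forward to $E$ of a Beilinson element of any level, with the normalisation of Definition \ref{def modular}. For $n=2$ these include all transfers of symbols $\{g_u,g_v\}$ of Siegel units.

\begin{thm}\label{main thm}
For every $n \geq 2$ there is an integer $c_n \geq 1$ such that the following holds for every elliptic curve $E$ over $\Q$.
\begin{enumerate}
\item The number $c_n L'(E,2-n)$ belongs to $\mathcal{R}_n(E)$.
\item The regulator of every modular class belongs to $c_n^{-1} L'(E,2-n)\,\Z$.
\end{enumerate}
\end{thm}

Let $\Sigma$ be the set of primes $p \nmid c_n$ such that the Galois representation on $T_pE$ is surjective and, if $n=2$, such that $a_p(E) \not\equiv 1 \pmod p$. Put
\begin{equation*}
\Sha_n(E) = \bigoplus_{p \in \Sigma} \ker \Bigl( H^1(\Q,E[p^\infty](1-n)) \to \prod_v H^1(\Q_v,E[p^\infty](1-n)) \Bigr).
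\end{equation*}

\begin{thm}\label{thm sha}
If $\Sha_n(E)$ has a subgroup of finite order $h$, then $c_n L'(E,2-n)/h$ belongs to $\mathcal{R}_n(E)$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item These results fall short of Boyd's conjectures, and we obtain no upper bound for the rank of $\mathcal{R}_n(E)$. Suppose, as is conjectured, that the regulators of the classes which extend rationally to a regular model of $E$ form a group $\Z R$. Beilinson elements have this extension property (see \cite{SS} for $n=2$). Our theorems then show that $c_nL'(E,2-n)/R$ is an integer divisible by the order of $\Sha_n(E)$. The Tamagawa factors are not accounted for.
\item We have $|L'(E,0)| \gg N$, whereas the Mahler measure above is about $\log |j|$. By Theorem \ref{main thm}(2), a non-zero multiple $m\{x,y\}$ of Boyd's symbol can be a sum of modular classes only if $|m| \gg N/\log |j|$.
\item The closest earlier results are the following. Kato's formula \cite[Thm 2.6]{kato} treats $n=2$ and a basis of torsion sections, with the Euler factors at the level removed. Indexing the elements by functions on $M_2(\Af)$ is due to Colmez \cite{colmez}. Zeta maps from modular symbols to $K_2$, or to its \'etale realisation, are studied by Fukaya--Kato \cite{FK} and Sharifi--Venkatesh \cite{SV}. Wuthrich \cite{wuthrich} treats the integrality of Kato's Euler system in Iwasawa cohomology, and Gealy \cite{gealy} relates this Euler system to the Bloch--Kato conjecture at non-critical integers, under a finiteness hypothesis. What we add is that no Euler factor is lost, the primes dividing $N$ are not inverted, and the constant depends neither on $E$ nor on the level.
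\end{enumerate}
\end{remark}

The proofs rest on a formula (Theorem \ref{thm formula}) which gives the regulator of a modular class as a Godement--Jacquet zeta function whose coefficients are modular symbols. Series of this kind, in which modular symbols are summed to a non-critical $L$-value, also appear in the work of Manin and Marcolli \cite{MM}.

Sections \ref{sec curves} and \ref{sec GJ} collect what we need on modular curves and on Godement--Jacquet zeta functions. Section \ref{sec Eis} recalls the Eisenstein symbol. In Section \ref{sec elements} we define the Beilinson elements and study their denominators, and in Section \ref{sec test} we construct the test functions. The regulator is computed in Section \ref{sec reg}, where Theorem \ref{main thm} is proved. Section \ref{sec euler} contains the proof of Theorem \ref{thm sha}.

\section{Modular curves}\label{sec curves}

Throughout we put $k=n-2$, $G=\GL_2(\Af)$ and $t=\operatorname{lcm}(1,2,\ldots,163)$.

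The letter $K$ denotes an open subgroup of $\GL_2(\Zh)$, small enough for the modular curve $Y_K$ over $\Q$ to carry a universal elliptic curve $\mathcal{E}$. Any subgroup of the principal congruence subgroup $K(3)$ will do. Let $X_K$ be the compactification of $Y_K$. We have
\begin{equation*}
Y_K(\CC) = \GL_2^+(\Q) \backslash (\h \times G/K) = \coprod_h \Gamma_h \backslash \h, \qquad \Gamma_h = \SL_2(\Z) \cap hKh^{-1},
\end{equation*}
where $h \in \GL_2(\Zh)$ runs through representatives of $\GL_2^+(\Q) \backslash G/K$. The groups $\Gamma_h$ do not contain $-1$. The fibre of $\mathcal{E}$ above $(\tau,h)$ is $\CC/(\Z\tau+\Z)$. For a row vector $\lambda=(a,b)$ we write $\lambda(\tau)=a\tau+b$. A row vector $u \in (\Z/M\Z)^2$ fixed by $K$ defines the torsion section $(uh^{-1})(\tau)/M$ of $\mathcal{E}$.

Let $U$ be a smooth complex curve, and let $v$ be a holomorphic form on its compactification. Near each puncture, $v$ has a unique primitive vanishing at the puncture. These primitives define a lift of $v$ to $H^1_c(U,\CC)$. For $\alpha \in H^1(U,\CC)$, let $\langle \alpha,v \rangle$ be the Poincar\'e pairing of $\alpha$ with this lift. It does not change when $U$ shrinks, and $\langle \varphi_* \alpha, v \rangle = \langle \alpha, \varphi^* v \rangle$ for a finite morphism $\varphi$. If $\alpha$ is represented by a closed form with logarithmic growth, Stokes' formula gives $\langle \alpha,v \rangle = \int_U \alpha \wedge v$.

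We use this pairing to extend \eqref{def rho} to $\HM^2(U,\Q(n))$ for every non-empty open set $U \subset E$. Complex conjugation reverses the orientation, so $\langle r(\xi),\omega \rangle \in i\R$ and $\rho(\xi)$ is real.

Let $\varphi : X_K \to E$ be a non-constant morphism over $\Q$, and put $v=\varphi^*\omega$. Then $v$ is a $K$-invariant vector of the representation $\Pi$ of $G$ generated by the newform attached to $E$. This representation is irreducible and has trivial central character. For $g \in G$, let $v_g$ be the restriction of $v$ to $\h \times \{g\}$.

\begin{definition}
For $g \in G$, we put $\per(g) = \int_0^{i\infty} v_g$.
\end{definition}

Thus $\per(g)$ is the value of a fixed linear form on $\Pi(g)v$. For $x \in \GL_2^+(\Q)$ we have
\begin{equation}\label{per x}
\per(xg) = \int_{x^{-1}0}^{x^{-1}\infty} v_g .
\end{equation}

\begin{lem}\label{lem torsion}
If $P,P'$ are cusps on the same component of $X_K(\CC)$, then $\varphi(P)-\varphi(P')$ is killed by $t$. In particular $\per(g) \in t^{-1}\Lambda$ for all $g \in G$.
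\end{lem}

\begin{proof}
This point is torsion by the Manin--Drinfeld theorem, and it is defined over $\Q^{\mathrm{ab}}$. By a theorem of Chou \cite{chou}, the torsion subgroup of $E(\Q^{\mathrm{ab}})$ has order at most $163$.
\end{proof}

\section{Godement--Jacquet zeta functions}\label{sec GJ}

We keep $K$, $\varphi$ and $v$, and give $K$ the volume $1$. For a locally constant function $\Phi$ with compact support on $M_2(\Af)$, and $\Re(s) \gg 0$, put
\begin{equation*}
D(\Phi,s) = \int_G \Phi(g) \per(g) \, |\det g|^s \, \dd g, \qquad P(\Phi,s) = \frac{D(\Phi,s)}{L(E,s)}.
\end{equation*}
Here $|\cdot|$ is the absolute value of $\Af$, so that $|m|=1/m$ for an integer $m \geq 1$.

Let $\psi$ be the character of $\Af/\Zh=\Q/\Z$ given by $\psi(a)=e^{2i\pi a}$. For a function $\phi$ on $\Af^2$ we put
\begin{equation*}
\phi^\vee(a,b) = \int_{\Af^2} \phi(a',b') \psi(ab'-ba') \, \dd a' \, \dd b' .
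\end{equation*}
We define $\Phi^\vee$ by applying this transform to each of the two rows.

\begin{pro}\label{pro GJ}
The function $P(\Phi,s)$ is a finite sum $\sum_m p_m m^{-s}$ over positive rational numbers $m$, and
\begin{equation}\label{eq GJ}
D(\Phi^\vee,k+2) = \pm \frac{(2\pi)^{2k+2}}{k!\,(k+1)!} \, P(\Phi,-k) \, L'(E,-k).
\end{equation}
\end{pro}

\begin{proof}
Since $\Phi$ is left invariant under an open compact subgroup, we may replace $\per$ by a matrix coefficient of $\Pi$. Then $D(\Phi,s)$ is a finite sum of products of local zeta integrals. By \cite[Thm 3.3]{GJ}, each local integral divided by the Euler factor $L_p(E,s)$ lies in $\C[p^{s},p^{-s}]$, and the quotient is $1$ for almost all $p$. This proves the first assertion.

Let $\widehat{\Phi}$ be the Fourier transform for the character $\psi(\tr(xy))$, and let $g^\iota$ be the adjugate of $g$. We have $\Pi(g^{-1})=\Pi(g^\iota)$, since the central character is trivial. The local functional equations \cite[Thm 3.3]{GJ} therefore give
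\begin{equation*}
P(\widehat{\Phi} \circ \iota, 2-s) = \pm N^{1-s} P(\Phi,s).
\end{equation*}
With $J=\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ we have $\Phi^\vee(x) = \widehat{\Phi}((Jx)^\iota)$, and $\per(Jg)=-\per(g)$ by \eqref{per x}. Hence $D(\Phi^\vee,k+2) = \pm N^{k+1} P(\Phi,-k) L(E,k+2)$. The functional equation of $L(E,s)$ turns this into \eqref{eq GJ}.
\end{proof}

\begin{lem}\label{lem P integral}
If $\Phi$ has values in $\Z$ and support in $M_2(\Zh)$, and is right invariant under $K$, then $P(\Phi,-k) \in t^{-1}\Lambda$.
\end{lem}

\begin{proof}
We have $D(\Phi,s) = \sum_{g \in G/K} \Phi(g) \per(g) |\det g|^s$. By Lemma \ref{lem torsion}, this is a Dirichlet series indexed by positive integers, with coefficients in $t^{-1}\Lambda$. The series $1/L(E,s)$ has integer coefficients. So $p_m \in t^{-1}\Lambda$, and $p_m=0$ unless $m$ is an integer. The finite sum $\sum_m p_m m^k$ thus lies in $t^{-1}\Lambda$.
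\end{proof}

\section{Eisenstein symbol}\label{sec Eis}

Let $\SSS_0$ be the group of locally constant functions $\phi : \Af^2 \to \Z$ with support in $\Zh^2$ and with $\phi(0)=0$. The Eisenstein symbol \cite[\S 3]{beilinson} is a linear map
\begin{equation*}
\Eis^k : \SSS_0 \to \varinjlim_K \HM^{k+1}(\mathcal{E}^k,\Q(k+1)),
\end{equation*}
where $\mathcal{E}^k$ is the $k$-fold fibre power of $\mathcal{E}$. It is the restriction of a $G$-equivariant map, and so is compatible with isogenies. We normalise it as in \cite[Thm 20.3.2]{LZ}. For $k=0$, it sends the characteristic function $\phi_{u,M}$ of $u+M\Zh^2$ to the Siegel unit attached to the section $u$ \cite[\S 1]{kato}. In general $\Eis^k(\phi_{u,M})$ is $\pm M^{k+1}/(k+2)$ times the symbol attached to this section in \cite{brunault:RZ}.

For $a+b=k$, define
\begin{equation*}
F^{a,b}_\phi(\tau) = \sum_{\lambda \in \Q^2 - \{0\}} \frac{\phi^\vee(\lambda)}{\lambda(\tau)^{a+1} \lambda(\overline{\tau})^{b+1}}, \qquad
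G_\phi(\tau) = \sum_{\lambda \in \Q^2 - \{0\}} \frac{\phi^\vee(\lambda)}{\lambda(\tau)^{k+2}}.
\end{equation*}
For $k=0$ we use Hecke's summation: each term is multiplied by $(\Im(\tau)/|\lambda(\tau)|^2)^s$, and the series is continued to $s=0$. Since $\phi(0)=0$, the continuation is holomorphic at $s=0$, with moderate growth in $\tau$ locally uniformly in $s$.

\begin{pro}[{see \cite[\S 5]{brunault:RZ}}]\label{pro EisD}
On the component $h=1$, the class $\Eis^k(\phi)$ is represented in Deligne cohomology by a pair of forms
\begin{align*}
\Eis^k_{\mathcal{D}}(\phi) & = \alpha_k \frac{\tau-\overline{\tau}}{2i\pi} \sum_{a+b=k} F^{a,b}_\phi \, \psi_{a,b} \mod \dd\tau,\dd\overline{\tau}, \\
\Eis^k_{\mathrm{hol}}(\phi) & = \frac{\beta_k}{2i\pi} \, G_\phi \, \dd\tau \wedge \dd z_1 \wedge \cdots \wedge \dd z_k .
\end{align*}
Here $\alpha_k,\beta_k \in \Q^\times$ depend only on $k$, and $\psi_{a,b}$ is a constant form of type $(a,b)$ in $z_1,\ldots,z_k$, with $\psi_{0,k} = \dd\overline{z}_1 \wedge \cdots \wedge \dd\overline{z}_k$. On the component $h$, one replaces $\phi$ by $\lambda \mapsto \phi(\lambda h)$.
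\end{pro}

We also need the integrality of the \'etale realisation. It is due to Kato \cite[\S 1]{kato} for $k=0$, and to Kings \cite[Thm 4.7.1]{kings} in general; see \cite[Thm 4.5.1]{KLZ} for the present normalisation.

\begin{pro}\label{pro kings}
Let $u \in (\Z/M\Z)^2$ be an element of order at least $5$ fixed by $K$. Let $p$ be a prime, and let $c>1$ be prime to $6pM$. Then the $p$-adic realisation of $\Eis^k(c^{k+2}\phi_{u,M}-\phi_{cu,M})$ lies in the image of $H^1(Y_K,\operatorname{TSym}^k(T_p\mathcal{E})(1))$.
\end{pro}

\section{Beilinson elements}\label{sec elements}

Let $\SSS$ be the group of locally constant functions $M_2(\Af) \to \Z$ which have support in $M_2(\Zh)$ and vanish on the matrices with a zero row. Separating the two rows, we have $\SSS=\SSS_0 \otimes \SSS_0$. Let $q : \mathcal{E}^k \to Y_K$ be the projection, and define a linear map $\Xi$ on $\SSS$ by
\begin{equation*}
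\Xi(\phi_1 \otimes \phi_2) = q_* \bigl( \Eis^k(\phi_1) \cup \Eis^k(\phi_2) \bigr).
\end{equation*}
If $\Phi \in \SSS$ is right invariant under $K$, then $\Xi(\Phi) \in \HM^2(Y_K,\Q(n))$.

\begin{definition}\label{def modular}
A \emph{modular class} is a class $\varphi_* \Xi(\Phi) \in \HM^2(U,\Q(n))$, where $\Phi \in \SSS^K$, the morphism $\varphi : X_K \to E$ is non-constant, and $U$ is the complement in $E$ of the images of the cusps.
\end{definition}

We say that $M$ is a \emph{level} for $\Phi \in \SSS^K$ if $K \supset K(M)$ and $\Phi$ comes from a function on $M_2(\Z/M\Z)$. For $c$ prime to $M$, let $[c]_i\Phi$ be the function obtained by multiplying the $i$-th row of the argument by $c^{-1}$ modulo $M$. Put
\begin{equation*}
S_c = (c^n-[c]_1)(c^n-[c]_2).
\end{equation*}

\begin{lem}\label{lem etale}
There is an integer $d_n \geq 1$, depending only on $n$, with the following property. If $\Phi \in \SSS^K$ has level $M$ and $c>1$ is prime to $6pM$, then the $p$-adic realisation of $d_n \Xi(S_c\Phi)$ lies in the image of $H^2(Y_K,\Z_p(n))$.
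\end{lem}

\begin{proof}
The rows of the matrices in the support of $\Phi$ are non-zero modulo $M$. After replacing $M$ by a power, they have order at least $5$. By linearity we may assume that $\Phi$ is the characteristic function of the $K$-orbit of a matrix with rows $u_1,u_2$. Let $K'$ be the stabiliser of this matrix. Then $\Xi(S_c\Phi)$ is the trace from $Y_{K'}$ to $Y_K$ of
\begin{equation*}
\Xi\bigl( (c^n\phi_{u_1,M}-\phi_{cu_1,M}) \otimes (c^n\phi_{u_2,M}-\phi_{cu_2,M}) \bigr).
\end{equation*}
Up to a rational factor depending only on $k$, the realisation of this class is the cup product of two integral classes from Proposition \ref{pro kings}, contracted by the $k$-th tensor power of the Weil pairing.
\end{proof}

By the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{voevodsky}, the map
\begin{equation}\label{BL}
\HM^2(U,\Z(n))/p^m \to H^2(U,\Z/p^m\Z(n))
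\end{equation}
is injective for every smooth variety $U$ over $\Q$, since $n \geq 2$.

\begin{lem}\label{lem motivic}
Let $\xi \in \HM^2(U,\Q(n))$. If the $p$-adic realisation of $\xi$ lies in the image of $H^2(U,\Z_p(n))$, then $\xi$ lies in the image of $\HM^2(U,\Z_{(p)}(n))$.
\end{lem}

\begin{proof}
Let $\eta \in H^2(U,\Z_p(n))$ lift the realisation. Write $p^m\xi=\xi'$ with $\xi' \in \HM^2(U,\Z_{(p)}(n))$. The realisation of $\xi'$ differs from $p^m\eta$ by a torsion class, and after increasing $m$ the two are equal. By \eqref{BL}, the class $\xi'$ is divisible by $p^m$.
\end{proof}

The next lemma is Bloch's method for removing residues.

\begin{lem}\label{lem bloch}
Let $U=E-Z$, where $Z \subset E[t]$ is closed and contains the origin $O$. For $\xi \in \HM^2(U,\Z_{(p)}(n))$, there is a class $\tilde{\xi} \in \HM^2(E,\Z_{(p)}(n))$ such that $\tilde{\xi}|_U-t\xi$ is a sum of transfers of classes $\alpha \cup f$, with $\alpha$ constant and $f$ a unit. We have $\rho(\tilde{\xi})=t\rho(\xi)$.
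\end{lem}

\begin{proof}
For a closed point $x \neq O$ of $Z$, let $\alpha_x \in \HM^1(\Q(x),\Z_{(p)}(n-1))$ be the residue of $\xi$. Let $f_x$ be a function on $E_{\Q(x)}$ with divisor $t(x)-t(O)$. Subtracting from $t\xi$ the transfers of the classes $\pm \alpha_x \cup f_x$, we get a class which can have a residue only at $O$. The Gysin map $\HM^1(\Q,\Z_{(p)}(n-1)) \to \HM^3(E,\Z_{(p)}(n))$ at $O$ is split injective, so this residue is zero and the class extends to $E$.

The regulator of $\alpha \cup f$ is a constant multiple of $\dd\arg f$ on each component. We have $\dd\arg f \wedge \omega = i\,\dd(\log|f| \cdot \omega)$, whose integral vanishes.
\end{proof}

\section{Test functions}\label{sec test}

Let $K_0(N)$ be the group of matrices in $\GL_2(\Zh)$ which are upper triangular modulo $N$. In this section we take $K=K_0(N) \cap K(3)$. Its index $e$ in $K_0(N)$ divides $48$.

We take for $\varphi$ the composite of $X_K \to X_0(N)$, of the optimal parametrisation sending $\infty$ to $O$, and of a cyclic isogeny onto $E$. By the theorem of Mazur and Kenku \cite{kenku}, this isogeny has degree at most $163$. Hence the image of the homomorphism
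\begin{equation*}
\Gamma_0(N) \to \Lambda, \qquad \gamma \mapsto \omega(\gamma) = \int_\infty^{\gamma\infty} v_1
\end{equation*}
contains $t\Lambda$.

Let $\Phi_0$ be the characteristic function of the set of matrices in $M_2(\Zh)$ whose second row is congruent modulo $N$ to $(0,d)$ for some $d \in (\Z/N\Z)^\times$. It is invariant under $K_0(N)$ on both sides. It does not lie in $\SSS$, because the first row may vanish. To remedy this we take a difference of two translates. For $\beta \in \Af$, put
\begin{equation*}
\Phi_\beta(x) = \Phi_0(\nu_\beta x), \qquad \nu_\beta = \begin{pmatrix} 1 & 0 \\ \beta & 1 \end{pmatrix}.
\end{equation*}
The function $\Phi_\beta$ depends only on $\beta$ modulo $N\Zh$. For $c_1,c_2 \in \Zh^\times$ we have
\begin{equation}\label{torus}
\Phi_\beta(\operatorname{diag}(c_1,c_2)x) = \Phi_{\beta c_1/c_2}(x).
\end{equation}

\begin{definition}
For $\gamma = \left(\begin{smallmatrix} a & * \\ b & * \end{smallmatrix}\right) \in \Gamma_0(N)$ with $a>0$, we put
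\begin{equation*}
\Psi_\gamma(x) = (\Phi_{b/a}-\Phi_0)(\operatorname{diag}(1,a)^{-1}x).
\end{equation*}
For any function $\Phi$ on $M_2(\Af)$, we put $\Phi^\sharp(x) = \Phi(x)+(-1)^k \Phi(\operatorname{diag}(-1,1)x)$.
\end{definition}

\begin{lem}\label{lem test}
The function $\Psi_\gamma$ lies in $\SSS^K$ and has for level a power of $3aN$. If $c$ is prime to $3N$ and $c \equiv 1 \pmod a$, then $S_c\Psi_\gamma=(c^n-1)^2\Psi_\gamma$. Moreover
\begin{equation*}
P(\Psi_\gamma^\sharp,s) = e \, a^{-s} \bigl( \omega(\gamma)+(-1)^k \overline{\omega(\gamma)} \bigr).
\end{equation*}
\end{lem}

\begin{proof}
Put $\beta=b/a$. On the support of $\Phi_\beta$, the first row lies in $\Zh^2$ and the second in $a^{-1}\Zh^2$. So $\Psi_\gamma$ has support in $M_2(\Zh)$. If the first row of $x$ is zero, then $\nu_\beta x=x$, and $\Phi_\beta(x)=\Phi_0(x)$. If the second row is zero, then $\Phi_\beta(x)=\Phi_0(x)=0$, because $N>1$ and $\beta \in N\Z_\ell$ for every prime $\ell \mid N$. Thus $\Psi_\gamma \in \SSS^K$. The assertion on the level is clear, and the one on $S_c$ follows from \eqref{torus}.

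We have $G/K_0(N)=\GL_2^+(\Q)/\Gamma_0(N)$, and $v_x=(x^\iota)^*v_1$ for $x \in \GL_2^+(\Q)$. As $x$ runs through the classes of determinant $m$ in the support of $\Phi_0$, the adjugate $x^\iota$ runs through the cosets defining the Hecke operator $T_m$ of level $N$. The newform is an eigenform of every $T_m$, so
\begin{equation*}
\int_G \Phi_0(g) |\det g|^s \, \Pi(g)v \, \dd g = e \, L(E,s) \, v.
\end{equation*}
It follows from \eqref{per x} that $P(\Phi_\beta,s) = e \per(\nu_\beta^{-1}) = e\int_0^{1/\beta} v_1$. Since $\per$ is left invariant under $\operatorname{diag}(1,a)$, we get $P(\Psi_\gamma,s) = e\,a^{-s}\omega(\gamma)$. By \eqref{torus}, changing the sign of the first row replaces $b$ by $-b$. This replaces $\omega(\gamma)$ by its complex conjugate, as the newform has real coefficients.
\end{proof}

\section{Computation of the regulator}\label{sec reg}

We return to arbitrary $K$ and $\varphi$.

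\begin{thm}\label{thm formula}
There is a number $\kappa_n \in \Q^\times$, depending only on $n$, such that for every $\Phi \in \SSS^K$,
\begin{equation*}
\rho(\varphi_*\Xi(\Phi)) = \pm \kappa_n \, \frac{P(\Phi^\sharp,2-n)}{\Omega} \, L'(E,2-n).
\end{equation*}
\end{thm}

The proof has three steps. We integrate along the fibres of $q$, we unfold the resulting integral over the modular curve, and we apply the functional equation \eqref{eq GJ}.

For $x \in M_2(\Q)$ with non-zero rows $\lambda$ and $\mu$, put
\begin{equation*}
\theta_x(s) = \frac{(\tau-\overline{\tau})^{k+1} \, \dd\tau}{\lambda(\tau) \lambda(\overline{\tau})^{k+1} \mu(\tau)^{k+2}} \left( \frac{\Im(\tau)}{|\lambda(\tau)\mu(\tau)|} \right)^{2s}.
\end{equation*}
We have $\gamma^*\theta_x(s)=\theta_{x\gamma}(s)$ for $\gamma \in \SL_2(\Z)$. Write $\Phi_{(h)}(x)=\Phi(xh)$, and let $\Theta(\Phi,s)$ be the form on $Y_K(\CC)$ given on the component $h$ by $\sum_x \Phi_{(h)}^\vee(x) \theta_x(s)$. The series converges absolutely for $\Re(s)>0$ and continues to $s=0$. Let $\Phi'$ be the function obtained from $\Phi$ by exchanging the two rows.

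\begin{lem}\label{lem fibres}
The class $r(\Xi(\Phi))$ is represented by a closed form with values in $\R(k+1)$ and with logarithmic growth, whose part of type $(1,0)$ is
\begin{equation*}
\kappa \, (2i\pi)^{-k-2} \bigl( \Theta(\Phi,0)+(-1)^{k+1}\Theta(\Phi',0) \bigr),
\end{equation*}
where $\kappa \in \Q^\times$ depends only on $k$.
\end{lem}

\begin{proof}
After passing to a cover, we may assume that $\Phi=\phi_1 \otimes \phi_2$. Put $\pi_j(\alpha)=\frac12(\alpha+(-1)^j\overline{\alpha})$. By \cite[(2.5)]{DS}, the cup product is represented by
\begin{equation*}
\Eis^k_{\mathcal{D}}(\phi_1) \wedge \pi_{k+1}\Eis^k_{\mathrm{hol}}(\phi_2) + (-1)^{k+1} \Eis^k_{\mathcal{D}}(\phi_2) \wedge \pi_{k+1}\Eis^k_{\mathrm{hol}}(\phi_1).
\end{equation*}
The map $q_*$ is $(2i\pi)^{-k}$ times integration along the fibres. The terms of $\Eis^k_{\mathcal{D}}$ containing $\dd\tau$ or $\dd\overline{\tau}$ do not contribute, since their degree along the fibre is too small. In type $(1,0)$ only $\psi_{0,k}$ contributes, and its product with $\dd z_1 \wedge \cdots \wedge \dd z_k$ has integral $\pm(\tau-\overline{\tau})^k$. We conclude by Proposition \ref{pro EisD}, since $\Theta(\Phi,0)=(\tau-\overline{\tau})^{k+1} F^{0,k}_{\phi_1} G_{\phi_2} \, \dd\tau$ on the component $h=1$.
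\end{proof}

\begin{lem}\label{lem unfold}
We have
\begin{equation*}
\int_{Y_K(\CC)} \Theta(\Phi,0) \wedge \overline{v} = (-1)^k \, 2i\pi \, \overline{D(\Phi^{\sharp\vee},k+2)}.
\end{equation*}
\end{lem}

\begin{proof}
Let $s>0$. The series of absolute values is bounded by a product of two convergent Eisenstein series, and $v$ is cuspidal. We may therefore integrate term by term, grouping the matrices $x$ into orbits under $\Gamma_h$.

Suppose that $\det x=0$. The stabiliser of $x$ is then the stabiliser of a cusp. Once this cusp is moved to $\infty$, the form $\theta_x(s)$ is a constant times a power of $\Im(\tau)$ times $\dd\tau$. Its integral against $\overline{v}$ over the strip is zero, because $v$ has no constant term.

Changing the sign of the first row multiplies $\theta_x(s)$ by $(-1)^k$. So we may replace $\Phi$ by $\Phi^\sharp$ and keep only the matrices with $\Delta=\det x>0$. These have trivial stabiliser. Put $w=x\tau=Re^{i\vartheta}$. From $w-\overline{w}=\Delta(\tau-\overline{\tau})/|\mu(\tau)|^2$ and $\dd w=\Delta\,\dd\tau/\mu(\tau)^2$ we obtain
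\begin{equation*}
\theta_x(s) = \Delta^{-k-2-2s} (e^{2i\vartheta}-1)^{k+1} (\sin\vartheta)^{2s} \, \frac{\dd w}{w}.
\end{equation*}
Write $v_h=H(w)\,\dd w/w$. Then $\frac{\dd w}{w} \wedge \overline{v_h} = -2i\,\overline{H(w)}\,\frac{\dd R}{R} \wedge \dd\vartheta$. By Cauchy's theorem and \eqref{per x}, we have $\int_0^\infty H(Re^{i\vartheta})\frac{\dd R}{R}=\per(xh)$ for every $\vartheta \in {]0,\pi[}$. Hence
\begin{equation*}
\int_\h \theta_x(s) \wedge \overline{v_h} = I(s) \, \Delta^{-k-2-2s} \, \overline{\per(xh)}, \qquad I(s) = -2i \int_0^\pi (e^{2i\vartheta}-1)^{k+1} (\sin\vartheta)^{2s} \, \dd\vartheta,
\end{equation*}
and $I(0)=(-1)^k 2i\pi$.

It remains to sum over $x$ and $h$. The map $h \mapsto h^*=h/\det h$ is an automorphism of $\GL_2(\Zh)$ which preserves volumes and is the identity on $\SL_2(\Zh)$. So the $xh^*$ form a system of representatives of $G/K^*$. We have $\Phi_{(h)}^\vee(x)=\Phi^\vee(xh^*)$, and $\per(xh)=\per(xh^*)$ because the central character is trivial. Finally $\overline{\Phi^\vee(g)}=\Phi^\vee(-g)$ and $\per(-g)=\per(g)$. The sum is therefore $I(s)\overline{D(\Phi^{\sharp\vee},k+2+2s)}$, and we let $s$ tend to $0$.
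\end{proof}

\begin{proof}[Proof of Theorem \ref{thm formula}]
Write $\varepsilon=\operatorname{diag}(-1,1)$. The matrix exchanging the rows is $\pm\varepsilon J$. Using $\per(Jg)=-\per(g)$ and $\per(-g)=\per(g)$, we find
\begin{equation*}
D(\Phi',s) = -D(\Phi \circ \varepsilon,s), \qquad D(\Phi' \circ \varepsilon,s) = -D(\Phi,s).
\end{equation*}
Thus $P(\Phi'^{\sharp},s)=(-1)^{k+1}P(\Phi^\sharp,s)$. By Lemma \ref{lem unfold} and \eqref{eq GJ}, whose sign does not depend on $\Phi$, the two terms of Lemma \ref{lem fibres} contribute equally to the integral against $\overline{v}$. Taking complex conjugates gives
\begin{equation*}
\langle r(\Xi(\Phi)),v \rangle = \pm \frac{2\kappa}{k!\,(k+1)!} \, (2i\pi)^{k+1} P(\Phi^\sharp,-k) \, L'(E,-k).
\end{equation*}
The left-hand side is $(2i\pi)^{k+1}\Omega\,\rho(\varphi_*\Xi(\Phi))$.
\end{proof}

Let $w_n$ be the positive integer whose $p$-adic valuation is $\min_{c \in \Z_p^\times} v_p(c^n-1)$ for every $p$. We define $c_n$ as the product of $96\,d_n t^2 w_n^2$ with the numerator and the denominator of $|\kappa_n|$.

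\begin{proof}[Proof of Theorem \ref{main thm}]
We start with (2). The regulator is real, so $P(\Phi^\sharp,-k)/\Omega$ is real by Theorem \ref{thm formula}. By Lemma \ref{lem P integral} and the definition of $\Omega$, it lies in $t^{-1}\Z$.

We now prove (1). Let $A$ be the group of all $\alpha \in \Q$ such that $\alpha L'(E,-k) \in \mathcal{R}_n(E)$. It suffices to show that $c_n \in A \otimes \Z_{(p)}$ for every prime $p$.

Take $K$ and $\varphi$ as in Section \ref{sec test}, and choose $\gamma=\left(\begin{smallmatrix} a & * \\ b & * \end{smallmatrix}\right) \in \Gamma_0(N)$ with $\omega(\gamma)=t\Omega$. Then $b \neq 0$. Multiplying $\gamma$ on the left by a power of $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ does not change $\omega(\gamma)$, so we may assume that $a$ is positive and prime to $p$. By the Chinese remainder theorem there is an integer $c>1$, prime to $6pN$, such that
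\begin{equation*}
c \equiv 1 \pmod a, \qquad v_p(c^n-1)=v_p(w_n).
\end{equation*}

Let $\xi=d_n\varphi_*\Xi(S_c\Psi_\gamma)$. By Lemmas \ref{lem etale} and \ref{lem motivic}, it comes from $\HM^2(U,\Z_{(p)}(n))$. The complement of $U$ consists of images of cusps of $X_0(N)$, so it lies in $E[t]$ by the proof of Lemma \ref{lem torsion}. Lemma \ref{lem bloch} then gives a class $\tilde{\xi} \in \HM^2(E,\Z_{(p)}(n))$. We have $\overline{\Omega}=(-1)^k\Omega$, so Theorem \ref{thm formula} and Lemma \ref{lem test} give
\begin{equation}\label{final}
\rho(\tilde{\xi}) = \pm 2e \, d_n \, t^2 (c^n-1)^2 \, a^k \kappa_n \cdot L'(E,-k).
\end{equation}
The rational factor has $p$-adic valuation at most $v_p(c_n)$.
\end{proof}

\section{Euler system}\label{sec euler}

We now apply Kato's construction \cite[\S 2]{kato} to the functions $\Psi_\gamma$. Fix $p \in \Sigma$; in particular $p>163$. Keep $K$, $\varphi$, $U$, $\gamma$ and $c$ from the last proof, and put $T=T_pE(n-1)=H^1(E_{\overline{\Q}},\Z_p(n))$. Since the representation on $T_pE$ is surjective, $T/pT$ has no non-zero invariants over an abelian field $F$. Hence $H^1(F,T)$ is torsion free.

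Since $p \nmid t$, the Kummer classes of the units on $U_{\overline{\Q}}$ span a Galois-stable complement of $H^1(E_{\overline{\Q}},\Z_p(1))$ in $H^1(U_{\overline{\Q}},\Z_p(1))$. Composing $\varphi_*$ with the corresponding projection, and using the Hochschild--Serre spectral sequence, we obtain maps
\begin{equation*}
\mathrm{pr} : H^2(Y_K \otimes F,\Z_p(n)) \to H^1(F,T).
\end{equation*}
They factor through $Y_0(N)$. On $H^1(Y_0(N)_{\overline{\Q}},\Q_p)$ the underlying projection kills the classes of the modular units, since their norms are units on $U$. It is therefore the Manin--Drinfeld projection followed by $\varphi_*$, and it transforms $T_\ell$ into $a_\ell(E)$ for $\ell \nmid N$.

Let $m$ be a multiple of $p$ whose other prime factors do not divide $6acN$. Let $K_m$ be the subgroup of $K$ defined by $\det \equiv 1 \pmod m$, so that $Y_{K_m}=Y_K \otimes \Q(\mu_m)$ by the Weil pairing. Let $\Psi_m \in \SSS^{K_m}$ be the product of $\Psi_\gamma$ with the characteristic function of the condition $\det \equiv 1 \pmod m$. By Lemma \ref{lem etale} we get a class
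\begin{equation*}
z_m = \mathrm{pr}\bigl(d_n\Xi(S_c\Psi_m)\bigr) \in H^1(\Q(\mu_m),T).
\end{equation*}

\begin{lem}\label{lem norm}
Let $m$ and $m\ell$ be as above, with $\ell$ prime. The corestriction of $z_{m\ell}$ to $\Q(\mu_m)$ is $z_m$ if $\ell \mid m$. Otherwise it is
\begin{equation*}
(1-a_\ell(E)\ell^k\sigma_\ell^{-1}+\ell^{2k+1}\sigma_\ell^{-2}) \, z_m,
\end{equation*}
where $\sigma_\ell$ is the arithmetic Frobenius.
\end{lem}

\begin{proof}
This is the computation of \cite[Prop. 2.3 and 2.4]{kato}. We may work with rational coefficients. The trace of $\Psi_{m\ell}$ from $K_{m\ell}$ to $K_m$ is the restriction of $\Psi_m$ to the matrices whose determinant is a unit at $\ell$. If $\ell \mid m$, this is $\Psi_m$. Otherwise its component at $\ell$ is
\begin{equation*}
\mathbf{1}_{\GL_2(\Z_\ell)} = \mathbf{1}_{M_2(\Z_\ell)} - \sum_{L} \mathbf{1}_{L} \otimes \mathbf{1}_{L} + \ell \, \mathbf{1}_{\ell M_2(\Z_\ell)},
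\end{equation*}
where $L$ runs through the $\ell+1$ sublattices of index $\ell$ in $\Z_\ell^2$.

By the equivariance of the Eisenstein symbol, replacing $\Z_\ell^2$ by a sublattice of index $\ell^j$ transports both symbols along the corresponding isogeny of degree $\ell^j$. This multiplies their contraction by $\ell^{jk}$, and acts by $\sigma_\ell^{-j}$ on the Weil pairing of the $m$-torsion sections. After applying $\mathrm{pr}$, the sum over $L$ thus gives $a_\ell(E)\ell^k\sigma_\ell^{-1}z_m$. The lattice $\ell\Z_\ell^2$ gives $\ell^{2k}\sigma_\ell^{-2}z_m$, since the centre acts trivially on $Y_0(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sha}]
We must show that $c_n/h \in A \otimes \Z_{(p)}$ for every prime $p$. For $p \nmid h$ this follows from Theorem \ref{main thm}. So let $p \in \Sigma$, and let $p^j$ be the exact power of $p$ dividing $h$.

By Lemma \ref{lem norm}, the $z_m$ and their corestrictions form an Euler system for $T$ in the sense of \cite[Def. 2.1.1]{rubin}. Let $z \in H^1(\Q,T)$ be the corestriction of $z_p$. Put $W=T \otimes \Q_p/\Z_p$ and $W^*=\operatorname{Hom}(T,\mu_{p^\infty})=E[p^\infty](1-n)$.

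We check the hypotheses of \cite[Thm 2.2.2]{rubin}. The module $T/pT$ is irreducible. A Galois element acting on $T_pE$ by $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ fixes $\mu_{p^\infty}$, and its coinvariants on $T$ are free of rank one. The central element $-1$ of $\GL_2(\Z_p)$ acts by $-1$ on $W$ and $W^*$, so $H^1(\GL_2(\Z_p),W)=H^1(\GL_2(\Z_p),W^*)=0$ and the error terms in that theorem vanish. The theorem then says that the length of the Selmer group of $W^*$, with trivial condition at $p$, is at most
\begin{equation*}
\sup \{ i \geq 0 : z \in p^i H^1(\Q,T) \}.
\end{equation*}
This Selmer group contains the $p$-part of $\Sha_n(E)$. Hence $z$ is divisible by $p^j$.

The class $z$ is attached to the restriction $\Psi$ of $\Psi_\gamma$ to the matrices whose determinant is a unit at $p$. The component of $\Psi$ at $p$ is the characteristic function of the component of $K_0(N)$. So $P(\Psi^\sharp,-k)$ is the product of $P(\Psi_\gamma^\sharp,-k)$ with
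\begin{equation*}
L_p(E,-k)^{-1} \equiv 1-a_p(E)p^k \pmod p,
\end{equation*}
which is a $p$-adic unit by the definition of $\Sigma$.

Now apply the construction of the previous section to $\Psi$. We obtain a class $\tilde{\xi} \in \HM^2(E,\Z_{(p)}(n))$. By \eqref{final} and since $p \nmid c_n$, we have $\rho(\tilde{\xi}) \in \Z_{(p)}^\times L'(E,-k)$. The image of $\tilde{\xi}$ in $H^1(\Q,T)$ is $tz$, because the corrections in Lemma \ref{lem bloch} are killed by the projection.

Replace $\tilde{\xi}$ by $\frac12(\tilde{\xi}-[-1]^*\tilde{\xi})$. This changes neither its regulator nor its image in $H^1(\Q,T)$. The part of $H^2(E,\Z/p^j\Z(n))$ on which $[-1]^*$ acts by $-1$ is $H^1(\Q,T/p^jT)$, so $\tilde{\xi}$ maps to zero there. By \eqref{BL}, the class $\tilde{\xi}$ is divisible by $p^j$. Therefore $p^{-j} \in A \otimes \Z_{(p)}$.
\end{proof}

\end{document}
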